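\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Marked}{{\mathfrak M}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

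\begin{center}
{\LARGE\bf The cone conjecture for hyperk\"ahler\\[2mm]
manifolds via Pell's equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a simple hyperk\"ahler manifold. Amerik and Verbitsky
proved that the K\"ahler cone of $M$ has finitely many faces up to
automorphisms, using theorems of Ratner, Mozes--Shah and
Dani--Margulis. We prove their theorem, for every value of $b_2(M)$
and without assuming projectivity, by an argument in which Pell's
equation and Hermite's inequality take the place of ergodic theory.
Since the K\"ahler condition is open, a limit of walls must be
rational. But if walls accumulate at a rational one, the powers of a
Pell isometry produce an irrational limit. So the walls do not
accumulate, and finiteness follows by compactness.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The K\"ahler cone and its walls}

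Let $M$ be a {\bf simple hyperk\"ahler manifold}: a simply connected
compact K\"ahler manifold whose holomorphic 2-forms are the multiples
of one symplectic form. The Beauville--Bogomolov--Fujiki form turns
$H^2(M,\Z)$ into a lattice of signature $(3,b_2-3)$. We write $(x,y)$
for this form and put $q(x)=(x,x)$. The real $(1,1)$-classes with
$q>0$ make up two opposite convex cones. The one containing the
K\"ahler cone $\Kah(M)$ is the {\bf positive cone} $\Pos(M)$.

Amerik and Verbitsky showed in \cite{AV-curves} that $\Kah(M)$ is one
of the chambers into which $\Pos(M)$ is cut by the hyperplanes
orthogonal to certain integral classes of negative square, the
{\bf MBM classes} (Theorem \ref{mbm}). That description gives no bound
on the squares of these classes. Finding one is the main difficulty
in the cone conjecture.

\subsection{The cone conjecture and its earlier proofs}

\begin{definition}
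A {\bf face} of $\Kah(M)$ is a set $H\cap\partial\Kah(M)$ which has
interior points in $H$, where $H\subset H^{1,1}(M,\R)$ is a
hyperplane.
\end{definition}

\begin{conjecture}[K\"ahler version of the Morrison--Kawamata
conjecture \cite{Mor,Kaw}]
The K\"ahler cone of a Calabi--Yau manifold has finitely many faces
modulo the automorphism group.
\end{conjecture}

Sterk \cite{Sterk} settled the case of projective K3 surfaces, and
Markman \cite{Mar} proved the analogue for the movable cone of a
projective hyperk\"ahler manifold. In \cite{AV-curves}, and in the
projective setting in \cite{MY}, the hyperk\"ahler case was reduced to
a bound on the squares of the primitive classes defining the walls.

Amerik and Verbitsky obtained this bound for $b_2\geq 6$ in
\cite{AV-cone}, and with it the conjecture for $b_2\neq5$. They attach
an invariant measure to each wall and study the limits of these
measures by means of Ratner's classification and the theorems of
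Mozes--Shah and Dani--Margulis. The conclusion is that infinitely many
inequivalent walls would be dense. In \cite{AV-orbits} they applied
the same method to the Grassmannian of positive 3-planes, which covers
$b_2=5$ and gives a bound depending only on the deformation class;
see also the survey \cite{AV-survey}. For projective varieties there
is another route, from the movable cone to the nef cone, which relies
on the existence of good minimal models \cite{GLSW,Xu}.

\subsection{Main results}

Our aim is a simpler proof of the theorem of Amerik and Verbitsky.
It rests on an elementary statement about quadratic forms.

By a {\bf lattice} we mean a free abelian group of finite rank with an
integer-valued symmetric bilinear form. Given a lattice $\Lambda$ of
signature $(3,k)$, let $\Gr$ be the space of positive definite
3-planes in $\Lambda_\R=\Lambda\otimes\R$. For a negative vector $z$,
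put $\Gr_z=\{W\in\Gr \mid W\perp z\}$. We call $W\in\Gr$ {\bf generic}
if $W^\perp\cap\Lambda=0$.

\begin{theorem}\label{lattice}
Let $\Lambda$ be a lattice of signature $(3,k)$ with $k\geq2$, let
$\Gamma\subset O(\Lambda)$ be a subgroup of finite index, and let
$S\subset\Lambda$ be a $\Gamma$-invariant set of primitive negative
vectors. If the closure of $\bigcup_{z\in S}\Gr_z$ in $\Gr$ contains
no generic plane, then $S/\Gamma$ is finite.
\end{theorem}

\begin{proof} See Section \ref{walls}. \end{proof}

For MBM classes the hypothesis holds because the K\"ahler condition is
open. This gives new proofs of the following two theorems.

\begin{theorem}[\cite{AV-cone,AV-orbits}]\label{bounded}
Let $M$ be a simple hyperk\"ahler manifold with $b_2(M)\geq5$. Then
the primitive MBM classes in $H^2(M,\Z)$ fall into finitely many
monodromy orbits. In particular, their squares are bounded.
\end{theorem}

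\begin{theorem}[\cite{AV-cone} for $b_2\ne5$, \cite{AV-orbits} for
$b_2=5$]\label{cone}
For every simple hyperk\"ahler manifold $M$, the faces of $\Kah(M)$
fall into finitely many $\Aut(M)$-orbits.
\end{theorem}

\begin{proof} For both theorems, see Subsection \ref{kahler}.
\end{proof}

\begin{remark}
The density theorems of \cite{AV-cone,AV-orbits} are neither used nor
reproved here. The simplification comes from the fact that the
geometry excludes much more than density: a single irrational limit of
walls is already a contradiction. One such limit can be constructed
from the powers of one $2\times2$ matrix.
\end{remark}

The geometric facts we quote, listed in Section \ref{prelim}, are the
ones which underlie the earlier proofs. The choice to work in $\Gr$
comes from \cite{AV-orbits}. Section \ref{forms} contains the
classical arithmetic we need, and Section \ref{walls} proves Theorem
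\ref{lattice} in two steps. The first magnifies a small perturbation
of a rational object by powers of a unit, a device borrowed from the
isolation theorems of Cassels and Swinnerton-Dyer \cite{CS}. The
second shows that all walls meet a fixed compact set modulo $\Gamma$.
Statements of this kind are also used in \cite[\S4.2]{AV-cone} and
\cite{AV-orbits}; we prove ours by lengthening shortest vectors, as in
the theory of extreme forms and in \cite{KM}. Section \ref{final}
passes from boundedness to the cone conjecture. That implication is
due to \cite{AV-curves}, and we include a proof along the same lines.

\section{Preliminaries}\label{prelim}

\subsection{Periods, monodromy and MBM classes}

Fix a simple hyperk\"ahler manifold $M$ with $b_2(M)\geq5$, and set
$\Lambda=H^2(M,\Z)$. A {\bf marked pair} is a simple hyperk\"ahler
manifold $X$ with an isometry $H^2(X,\Z)\to\Lambda$. We use the marking
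to regard all degree 2 classes on $X$ as vectors of $\Lambda_\R$. Let
$\Marked$ be the connected component of $(M,\mathrm{id})$ in the
moduli space of marked pairs. The group $O(\Lambda)$ acts on marked
pairs by changing the marking, and the stabilizer $\Gamma$ of
$\Marked$ is the {\bf monodromy group}.

The {\bf period} of $X\in\Marked$ is the oriented positive 2-plane
$P_X\subset\Lambda_\R$ spanned by the real and imaginary parts of the
symplectic form. Thus $H^{1,1}(X,\R)=P_X^\perp$.

\begin{theorem}\label{standard}\leavevmode
\begin{description}
\item[(i)] (\cite{Bea}, \cite[Theorem 8.1]{Huy-basic}) The map
$X\mapsto P_X$ is a local homeomorphism from $\Marked$ onto the space
of all oriented positive 2-planes in $\Lambda_\R$.
\item[(ii)] (\cite{KS}) The pairs $(X,\omega)$ with
$\omega\in\Kah(X)$ form an open subset of
$\{(X,\omega)\mid X\in\Marked,\ \omega\in P_X^\perp\}$.
\item[(iii)] (\cite{Ver}, and Theorem 2.6 of its erratum) The index of
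$\Gamma$ in $O(\Lambda)$ is finite.
\item[(iv)] (Global Torelli theorem; \cite{Ver},
\cite[Theorem 1.3]{Mar}) Two points of $\Marked$ with the same period
and a common K\"ahler class coincide. In particular, an element of
$\Gamma$ which preserves the oriented plane $P_M$ and the cone
$\Kah(M)$ is induced by an automorphism of $M$.
\end{description}
\end{theorem}

The next statement is all we need to know about MBM classes.

\begin{theorem}[{\cite[Section 5 and Theorem 6.2]{AV-curves}}; see also
{\cite[\S2.3]{AV-survey}}]\label{mbm}
There is a $\Gamma$-invariant set $S=-S\subset\Lambda$ of primitive
negative vectors, the primitive MBM classes, such that for each
$X\in\Marked$ the cone $\Kah(X)$ is a connected component of
\[
\Pos(X)\setminus\bigcup_{z\in S\cap P_X^\perp}z^\perp .
\]
\end{theorem}

\subsection{Deformations of a generic plane}

The following proposition is contained in the description of the
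Teichm\"uller space of hyperk\"ahler structures in \cite{AV-Teich}. We
derive it directly from the facts above.

\begin{proposition}\label{open}
Let $S$ be the set of primitive MBM classes. Then each generic
$W\in\Gr$ has a neighbourhood disjoint from $\bigcup_{z\in S}\Gr_z$.
\end{proposition}

\begin{proof}
Choose $v\in W$ outside the countably many proper subspaces
$W\cap\ell^\perp$, $\ell\in\Lambda\setminus0$, and a 2-plane
$P\subset W$ containing $v$. By Theorem \ref{standard} (i), $P=P_X$
for some $X\in\Marked$. Since $P^\perp\cap\Lambda=0$, Theorem
\ref{mbm} gives $\Kah(X)=\Pos(X)$. Hence $W=P_X\oplus\R\omega$ with
$\omega\in\Kah(X)$. By Theorem \ref{standard} (i) and (ii), every $W'$
near $W$ has the form $P_{X'}\oplus\R\omega'$ with $X'\in\Marked$ and
$\omega'\in\Kah(X')$. By Theorem \ref{mbm}, no $z\in S$ is orthogonal
to both $P_{X'}$ and $\omega'$.
\end{proof}

\section{Integral quadratic forms}\label{forms}

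In this section and the next, $\Lambda$ is any lattice of signature
$(3,k)$ with $k\geq2$, and $\Gamma\subset O(\Lambda)$ is any subgroup
of finite index.

\subsection{Pell isometries}

\begin{lemma}\label{extend}
Let $L\subset\Lambda$ be a non-degenerate sublattice. Extend each
isometry of $L$ to $\Lambda_\R$ by the identity on $L^\perp$. Then a
finite index subgroup of $O(L)$ is mapped into $\Gamma$.
\end{lemma}

\begin{proof}
Put $L'=L\oplus(L^\perp\cap\Lambda)$ and $d=[\Lambda:L']$. The group
$O(L)$ permutes the finitely many subgroups between $L'$ and
$\frac1dL'$, one of which is $\Lambda$. So a finite index subgroup
maps to $O(\Lambda)$, and we take the preimage of $\Gamma$ in it.
\end{proof}

\begin{definition}
A {\bf Pell plane} is a plane $\Pi=\R a\oplus\R b$, where
$a,b\in\Lambda$ are orthogonal, $q(a)>0>q(b)$, and $-q(a)q(b)$ is not
a square. Its two isotropic lines are therefore irrational.
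\end{definition}

\begin{lemma}\label{pell}
Let $\Pi$ be a Pell plane with isotropic lines $\R u_+$ and $\R u_-$.
There are $g\in\Gamma$ and $\lambda>1$ such that
$gu_\pm=\lambda^{\pm1}u_\pm$ and $g$ is the identity on $\Pi^\perp$.
\end{lemma}

\begin{proof}
Write $q(a)=A$ and $q(b)=-B$, and take positive integers $s,t$ solving
Pell's equation $s^2-ABt^2=1$. The map
\[
a\mapsto sa+tAb,\qquad b\mapsto tBa+sb
\]
is an isometry of $\Z a\oplus\Z b$. It multiplies the isotropic
vectors $\sqrt B\,a\pm\sqrt A\,b$ by $s\pm t\sqrt{AB}$. By Lemma
\ref{extend}, a suitable non-zero power of it extends to the required
$g$.
\end{proof}

\begin{lemma}\label{span}
If $z\in\Lambda$ is negative, then $z^\perp$ is spanned by finitely
many Pell planes.
\end{lemma}

\begin{proof}
Take an orthogonal basis $a_1,a_2,a_3,b_1,\dots,b_{k-1}$ of $z^\perp$
consisting of integral vectors, with $q(a_i)>0>q(b_j)$. Note that
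$k-1\geq1$. Fix $i\in\{2,3\}$ and $j$. Then
\[
-q(a_1+ta_i)\,q(b_j)=c+dt^2,\qquad c,d>0 .
\]
The second differences of the sequence $\sqrt{c+dt^2}$,
$t=1,2,\dots$, are positive and tend to zero, so infinitely many of
its terms are not integers. Two such values of $t$ give two Pell
planes $\R(a_1+ta_i)\oplus\R b_j$, whose sum contains $a_1$, $a_i$ and
$b_j$.
\end{proof}

\subsection{Majorants and Hermite's inequality}

For $W\in\Gr$, let $\pr_W$ be the orthogonal projection to $W$, and
$\sigma_W=2\pr_W-\mathrm{id}$. The {\bf majorant} attached to $W$ is
the Euclidean norm on $\Lambda_\R$ given by
\begin{equation}\label{majorant}
|v|_W^2=(v,\sigma_Wv)=2q(\pr_Wv)-q(v).
\end{equation}
Its square is $q$ on $W$ and $-q$ on $W^\perp$. The covolume of
$\Lambda$ in this norm does not depend on $W$, and
\begin{equation}\label{cs}
|(u,v)|\leq|u|_W\,|v|_W .
\end{equation}
The function $m(W)=\min\{|v|_W\mid v\in\Lambda\setminus0\}$ is
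positive, continuous and $O(\Lambda)$-invariant. We recall the
classical compactness lemma with its proof.

\begin{lemma}\label{hermite}
For each $\varepsilon>0$ there is a compact set $K\subset\Gr$ such
that $\Gamma K$ contains all $W$ with $m(W)\geq\varepsilon$.
\end{lemma}

\begin{proof}
By Hermite's inequality (see \cite{Cas}), a Euclidean lattice has a
basis $\{v_i\}$ such that $\prod|v_i|$ is at most the covolume times a
constant depending only on the rank. So if $m(W)\geq\varepsilon$, then
$\Lambda$ has a basis with all $|v_i|_W\leq R$, where $R$ is
independent of $W$. By \eqref{cs}, only finitely many Gram matrices
$\big((v_i,v_j)\big)$ occur. Bases with equal Gram matrices are
$O(\Lambda)$-equivalent, so only finitely many bases occur modulo
$\Gamma$.

For a fixed basis, the set of $W$ with all $|v_i|_W\leq R$ is compact.
Indeed, $|(v_i,\sigma_Wv_j)|\leq R^2$, so the operators $\sigma_W$ are
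bounded. A limit of them is an isometric involution $\sigma$ with
$(v,\sigma v)\geq0$ for all $v$. Its eigenspaces are orthogonal and
non-degenerate, hence definite, and so $\sigma=\sigma_{W'}$ for some
$W'\in\Gr$.
\end{proof}

\section{Invariant families of rational walls}\label{walls}

Let $S$ satisfy the hypotheses of Theorem \ref{lattice}. Put
$\hat z=z/\sqrt{-q(z)}$, and let $Y$ be the closure of
$\{\hat z\mid z\in S\}$ in $\Lambda_\R$. This is a closed
$\Gamma$-invariant subset of the quadric $q=-1$.

\subsection{Limits of walls}

The next proposition is the heart of the proof.

\begin{proposition}\label{discrete}
The set $Y$ is discrete.
\end{proposition}

\begin{proof}
{\bf Step 1: every $y\in Y$ spans a rational line.} Suppose that $y$
does not. Then $\ell^\perp\cap y^\perp$ is a proper subspace of
$y^\perp$ for each $\ell\in\Lambda\setminus0$. Choose a positive vector
in $y^\perp$ outside these countably many subspaces, and include it in
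a positive 3-plane $W\subset y^\perp$. This $W$ is generic. Now write
$y=\lim\hat z_i$ with $z_i\in S$. The subspaces
\[
W_i=\{w+(w,\hat z_i)\hat z_i\mid w\in W\}\subset z_i^\perp
\]
converge to $W$, and thus belong to $\Gr_{z_i}$ for large $i$. This
contradicts the hypothesis on $S$.

\smallskip

{\bf Step 2: every $y\in Y$ is isolated.} Suppose that $y_i\to y$,
with $y_i\in Y$ and $y_i\neq\pm y$. By Step 1 and Lemma \ref{span},
finitely many Pell planes span $y^\perp$. No $y_i$ is orthogonal to
all of them. Passing to a subsequence, we find a Pell plane
$\Pi\subset y^\perp$ to which no $y_i$ is orthogonal. In an isotropic
basis $u_+,u_-$ of $\Pi$, write
\[
y_i=r_i+\alpha_iu_++\beta_iu_-,\qquad r_i\in\Pi^\perp .
\]
Then $r_i\to y$ and $\alpha_i,\beta_i\to0$. After exchanging $u_+$
with $u_-$ and passing to a subsequence if necessary, all $\alpha_i$
are non-zero.

Take $g$ and $\lambda$ from Lemma \ref{pell}, and choose integers $n_i$
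with $1\leq\lambda^{n_i}|\alpha_i|<\lambda$. Then $n_i\to+\infty$, and
along a subsequence
\[
g^{n_i}y_i=r_i+\lambda^{n_i}\alpha_iu_++\lambda^{-n_i}\beta_iu_-
\ \longrightarrow\ y+cu_+,\qquad c\neq0 .
\]
The limit belongs to $Y$, so it spans a rational line by Step 1. The
orthogonal projection to $\Pi$ is defined over $\Q$, yet it maps this
line onto the irrational line $\R u_+$. This is a contradiction.
\end{proof}

\subsection{Every wall meets a compact set modulo $\Gamma$}

\begin{proposition}\label{thick}
For each negative $z\in\Lambda$ there is $W\in\Gr_z$ with
$m(W)\geq1$.
\end{proposition}

\begin{proof}
{\bf Step 1: $m$ attains a maximum on $\Gr_z$.} Let $W_i\in\Gr_z$ be a
maximizing sequence. By Lemma \ref{hermite} we may assume that
$\gamma_iW_i\to W_\infty\in\Gr$ for some $\gamma_i\in\Gamma$. The
integral vectors $\gamma_iz$ are bounded, because
$|\gamma_iz|^2_{\gamma_iW_i}=-q(z)$. Passing to a subsequence, we may
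assume that they are all equal. Then $W=\gamma_1^{-1}W_\infty$ lies in
$\Gr_z$ and realizes the maximum.

\smallskip

{\bf Step 2: the maximum is at least 1.} Suppose that $m(W)<1$, and
let $F$ be the finite set of $v\in\Lambda$ with $|v|_W=m(W)$. We shall
move $W$ inside $\Gr_z$ so as to lengthen all $v\in F$.

By \eqref{cs} and integrality, $(v,v')=0$ for all $v,v'\in F$. So $F$
spans a totally isotropic subspace $I$. Consider the orthogonal
decomposition $\Lambda_\R=W\oplus U\oplus\R z$, where $U$ is negative
definite of dimension $k-1\geq1$. Let $v_+\in W$ and $v_-\in U$ be the
first two components of a vector $v$. As $I\cap W^\perp=0$, the map
$v\mapsto v_+$ is injective on $I$. Hence there is a linear map
$\varphi_0:W\to U$ with $\varphi_0v_+=-v_-$ for $v\in I$. It satisfies
$(v_-,\varphi_0v_+)>0$ unless $v_-=0$. Choose a linear map
$\varphi:W\to U$ close to $\varphi_0$ and outside the finitely many
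proper subspaces $\{\varphi\mid\varphi v_+=0\}$, $v\in F$. Then
\[
(v_-,\varphi v_+)\geq0\quad\text{and}\quad q(\varphi v_+)<0
\qquad\text{for all }v\in F.
\]

For small $t>0$, the plane $W_t=\{w+t\varphi w\mid w\in W\}$ belongs
to $\Gr_z$. For $v\in F$, the vector $w=v_++t\varphi v_+\in W_t$
satisfies $(v,w)\geq q(v_+)>q(w)>0$. From \eqref{majorant} and the
Cauchy--Schwarz inequality in $W_t$ we get
\[
|v|^2_{W_t}=2q(\pr_{W_t}v)\geq\frac{2(v,w)^2}{q(w)}>2q(v_+)=m(W)^2 .
\]
The other non-zero vectors of $\Lambda$ have $|v|_W\geq m'$ for some
$m'>m(W)$, and $|v|_{W_t}/|v|_W\to1$ uniformly in $v$ as $t\to0$. So
$m(W_t)>m(W)$ for small $t>0$, contrary to the choice of $W$.
\end{proof}

\subsection{Finiteness of the set of orbits}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{lattice}]
Let $K$ be the compact set given by Lemma \ref{hermite} for
$\varepsilon=1$, and let $Y_K$ be the set of $y\in Y$ orthogonal to
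some $W\in K$. Such a $y$ has $|y|_W=1$, so $Y_K$ is bounded. Since
$Y$ is closed and discrete, $Y_K$ is finite. By Proposition
\ref{thick}, each $\Gamma$-orbit in $S$ contains a vector $z$ with
$\hat z\in Y_K$. A primitive vector $z$ is determined by $\hat z$, so
$S/\Gamma$ is finite.
\end{proof}

\section{The proof of the cone conjecture}\label{final}

We return to the notation of Section \ref{prelim}.

\subsection{The K\"ahler cone}\label{kahler}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{bounded}]
By Theorem \ref{standard} (iii) and Proposition \ref{open}, the set of
primitive MBM classes satisfies the hypotheses of Theorem
\ref{lattice}.
\end{proof}

At this point Theorem \ref{cone} follows from
\cite[Theorem 6.6]{AV-curves}, just as it does in \cite{AV-cone}. For
completeness we give that argument, arranged as an induction. It uses
one more classical fact: for a non-degenerate lattice $N$ and $d\neq0$,
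the vectors of square $d$ in $N$ form finitely many $O(N)$-orbits
\cite[Satz 30.2]{Kne}.

Let $V\subset\Lambda_\R$ be a subspace of signature $(1,n)$, not
necessarily rational, and let $C$ be one of the two components of
$\{x\in V\mid q(x)>0\}$. Denote by $\Gamma_V$ the group of
$\gamma\in\Gamma$ which fix $V^\perp$ pointwise and preserve $C$. Let
$\Sigma\subset V\cap\Lambda$ be a $\Gamma_V$-invariant set such that
$-B\leq q(z)<0$ for all $z\in\Sigma$ and some constant $B$.

The {\bf walls} $z^\perp\cap C$, $z\in\Sigma$, are locally finite in
$C$, because $q$ is negative definite on $x^\perp\cap V$, uniformly
for $x$ in a compact subset of $C$. The components of their complement
in $C$ are the {\bf chambers}. A {\bf panel} is a component of what
remains of a wall after all other walls are removed. As in any locally
finite arrangement of hyperplanes, each panel is adjacent to exactly
two chambers, and each chamber is adjacent to a panel unless
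$\Sigma=\emptyset$.

\begin{lemma}\label{chambers}
The group $\Gamma_V$ has finitely many orbits on $\Sigma$, on the set
of panels, and on the set of chambers.
\end{lemma}

\begin{proof}
{\bf Step 1: orbits on $\Sigma$.} Put $N=V\cap\Lambda$. If $N$ is
non-degenerate, then by Lemma \ref{extend} the image of $\Gamma_V$ in
$O(N)$ has finite index, and the fact just quoted applies.

Otherwise the signature of $V$ forces $N=\Z e\oplus N_0$, where $e$
spans the radical and $N_0$ is negative definite. The vectors of
$\Sigma$ have the form $ae+w$, with $a\in\Z$ and $w$ in a finite subset
of $N_0\setminus0$. For each such $w$, the Eichler transvection
\[
x\mapsto x+2(x,w)e-2(x,e)w-2q(w)(x,e)e
\]
is an isometry of $\Lambda$ fixing $e$ and all of $V^\perp$. Some
positive power of it thus lies in $\Gamma_V$. The transvection sends
$ae+w$ to $(a+2q(w))e+w$, so $\Z e+w$ meets only finitely many
$\Gamma_V$-orbits.

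\smallskip

{\bf Step 2: panels and chambers.} We use induction on $n$. There is
nothing to prove if $\Sigma=\emptyset$, in particular if $n=0$. Fix
$z\in\Sigma$, and put $V'=V\cap z^\perp$ and $C'=C\cap z^\perp$. Then
$\Gamma_{V'}$ is a subgroup of $\Gamma_V$ fixing $z$. For $w\in\Sigma$,
the vector $w'=q(z)w-(z,w)z\in V'\cap\Lambda$ has the same orthogonal
complement in $V'$ as $w$, and
\[
q(w')=q(z)^2q(w)-q(z)(z,w)^2\geq-B^3 .
\]
A wall $w^\perp\cap C$ other than $C'$ meets $C'$ exactly when
$q(w')<0$. So the panels in $C'$ are the chambers of the
$\Gamma_{V'}$-invariant set $\{w'\mid w\in\Sigma,\ q(w')<0\}$. By
induction they form finitely many $\Gamma_{V'}$-orbits. Together with
Step 1, this proves the assertion for panels, and the assertion for
chambers follows by adjacency.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{cone}]
If $b_2(M)\leq4$, then $\Kah(M)$ is a convex cone of dimension at most
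two, and has at most two faces. Let $b_2(M)\geq5$. By Theorem
\ref{bounded}, Lemma \ref{chambers} applies to
\[
V=H^{1,1}(M,\R),\qquad C=\Pos(M),\qquad\Sigma=S\cap V,
\]
and $\Kah(M)$ is a chamber by Theorem \ref{mbm}.

Consider a face $H\cap\partial\Kah(M)$. As $\dim H\geq2$, the form $q$
is not identically zero on $H$, so the face contains a non-empty open
subset of $H\cap C$. This subset is covered by walls. By local
finiteness, $H\cap C$ is itself a wall, and the face contains a panel
adjacent to $\Kah(M)$. This panel spans $H$ and therefore determines
the face.

By Lemma \ref{chambers}, the pairs consisting of a panel and an
adjacent chamber form finitely many $\Gamma_V$-orbits. Hence the
panels adjacent to $\Kah(M)$ form finitely many orbits under the
stabilizer of $\Kah(M)$ in $\Gamma_V$, and so do the faces. This
stabilizer fixes $P_M=V^\perp$ pointwise. By Theorem \ref{standard}
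(iv), its elements are induced by automorphisms of $M$.
\end{proof}

\subsection{Birational models and the ample cone}

We finish with the two further consequences recorded in
\cite{AV-cone}. For projective manifolds, Markman and Yoshioka
\cite{MY} showed that both follow from boundedness.

\begin{corollary}
If $b_2(M)\geq5$, the simple hyperk\"ahler manifolds bimeromorphic to
$M$ form finitely many isomorphism classes.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{Mar}, a result of Huybrechts, such a manifold
$X$ has a marking for which $X\in\Marked$ and $P_X=P_M$. By Theorem
\ref{mbm}, $\Kah(X)$ is a chamber of $\pm\Pos(M)$. By Theorem
\ref{standard} (iv), the $\Gamma_V$-orbit of this chamber determines
$X$ up to isomorphism. Now apply Lemma \ref{chambers}.
\end{proof}

\begin{corollary}
Let $M$ be projective with $b_2(M)\geq5$, and let $\Nef^+(M)$ be the
convex hull of its rational nef classes. Then the action of $\Aut(M)$
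on $\Nef^+(M)$ has a rational polyhedral fundamental domain.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.3]{MY}, the conclusion holds if the primitive
integral extremal classes of the dual nef cones
$\Nef(X)^*\subset\NS(X)_\R$ have squares bounded below, uniformly over
the hyperk\"ahler birational models $X$ of $M$. Fix an ample class $h$
on $X$. By Theorem \ref{mbm}, $\Nef(X)^*$ is the closed convex cone
generated by the closed positive cone of $\NS(X)_\R$ and the classes
$z\in S\cap\NS(X)$ with $(z,h)>0$. These $z$ have bounded squares, so
their rays accumulate only on the boundary of the positive cone. The
generating rays thus form a compact set in the half-space
$(\cdot,h)>0$, and every extremal ray is one of them. Consequently a
negative primitive extremal class lies in $S$, and Theorem
\ref{bounded} gives the bound.
\end{proof}

\end{document}
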